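\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\Aloc}{\mathcal A_{\rm loc}}
\newcommand{\M}{\mathcal M}
\newcommand{\Hil}{\mathcal H}
\newcommand{\Sa}{\mathcal S}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\done}{\hfill$\Box$}

\title{A Short Proof of the Uniqueness Theorems for the\\
Unruh Effect and PCT-Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuckert has shown that the modular group and the modular conjugation of a
wedge are a group of Lorentz boosts and a reflection as soon as they map the
algebras of double cones onto algebras of open sets. The published proof
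depends on the Jost-Lehmann-Dyson representation, the edge of the wedge
theorem and the double cone theorem. We give a short proof, under the same
hypotheses, that needs none of these. Starting from Borchers' commutation
relations, it uses Liouville's theorem, Schwarz reflection and the mean value
property in one complex variable. The same argument also yields Kuckert's
second uniqueness theorem, which concerns single observables.
\end{abstract}

\section{Introduction}

To a uniformly accelerated observer, the vacuum looks thermal \cite{Unr76}.
In the Wightman framework this is a consequence of the theorem of Bisognano
and Wichmann \cite{BW75}, which identifies the modular group of a wedge with a
group of boosts, and its modular conjugation with a PCT-type reflection. For a
general net of observables with positive energy, Borchers \cite{Bor92} found
that the modular objects act on the \emph{translations} as these symmetries
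would. Their action on the \emph{observables} may nevertheless fail to be
local \cite{Yng94}.

Kuckert \cite{Kuc01} proved that if this action is geometric at all, then it
is the expected one. His first uniqueness theorem, the main subject of this
note, assumes only that each double cone algebra is mapped onto the algebra of
some open set. Its proof has three stages.
\begin{enumerate}
\item Inclusions of algebras imply inclusions of regions. This is taken from
extensions \cite{Kuc97,Kuc00} of a theorem of Landau \cite{Lan69}, which rest
on the Jost-Lehmann-Dyson representation and Asgeirsson's lemma.
\item A chain of five lemmas, going back to \cite{Kuc97}, constructs a point
transformation and determines it up to a translation.
\item For the modular group, this translation is shown to be linear in the
modular parameter. It is then excluded by the edge of the wedge theorem and
the Borchers-Vladimirov double cone theorem.
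\end{enumerate}
We keep this plan and replace each of the three arguments. The first stage
becomes an application of Liouville's theorem along a lightlike line. In the
second, the translation is obtained directly as an accumulation point. The
third is reduced to a monotonicity lemma, proved by averaging over a
semicircle. This lemma also replaces the separate application of the double
cone theorem that Kuckert's second uniqueness theorem required.

Several ideas used below are due to others. That analyticity forces a
geometric modular flow to be causal was found by Trebels \cite{Tre97} (see
\cite{Bor00}), to whom \cite{Kuc01} attributes the use of the double cone
theorem; Sorce \cite{Sor24} has extended this result with the help of analytic
discs. Our semicircle average is adapted from Rudin's proof of the edge of the
wedge theorem \cite{Rud71}. The device of moving far out along the edge of a
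wedge appears in \cite[Thm.~2.1]{Kuc97}. Further borrowings are indicated
where they occur.

Section~\ref{results} fixes the setting and states the results,
Section~\ref{proofs} contains the proofs, and the Conclusion comments on the
hypotheses.

\section{Preliminaries and Results}\label{results}

We work in $\R^{1+s}$, $s\geq2$, with the product
$x\cdot y=x_0y_0-\vec x\,\vec y$, the standard basis $e_0,\dots,e_s$ and the
open forward cone $V_+$. Let $\A$ be an isotonous and local net of unital
C$^*$-algebras on an infinite-dimensional Hilbert space $\Hil$, indexed by the
bounded open sets, and let $\Aloc$ be the union of these algebras. The algebra
of an unbounded open set is the C$^*$-algebra generated by those of its
bounded open subsets. The standing assumptions are those of \cite{Kuc01}:
\begin{quote}
{\bf (A)} A strongly continuous unitary representation $U(a)=e^{ia\cdot P}$ of
$\R^{1+s}$ is given, and $\alpha_a:=\Ad U(a)$ maps $\A(G)$ onto $\A(G+a)$.

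{\bf (B)} The joint spectrum of $P$ lies in $\ol{V_+}$.

{\bf (C)} The $U$-invariant vectors are the multiples of a unit vector
$\Omega$.

{\bf (D)} $\A(G)\Omega$ is dense in $\Hil$ for every nonempty open set $G$.
\end{quote}
A \emph{double cone} is a nonempty set $(a+V_+)\cap(b-V_+)$. An example is
$O_\rho:=\{|x_0|+|\vec x|<\rho\}$. The \emph{wedges} are the sets
\begin{equation}\label{wedge}
X=\{x:\ n\cdot x<c,\ \ \ell\cdot x<d\},\qquad
n,\ell\text{ lightlike},\quad n\cdot\ell<0 .
\end{equation}
Reversing both inequalities for $x$ gives the opposite wedge $X'$. We call a
vector $b$ \emph{inward} for $X$ if $n\cdot b<0$ and $\ell\cdot b<0$; then
$\ol X+b$ has positive distance from the complement of $X$. A closed double
cone is an intersection of closed lightlike half-spaces, and hence of closed
wedges, since $d$ may be taken large in (\ref{wedge}).

Put $W:=\{x_1>|x_0|\}$ and $\M:=\A(W)''$. Let $J$ and $\Delta$ be the modular
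objects of $(\M,\Omega)$, and write $\sigma_t:=\Ad\Delta^{it}$. Two published
results will be used. By Tomita-Takesaki theory \cite{Tak70},
\[
\sigma_t(\M)=\M,\quad J\M J=\M',\quad J^2=1,\quad \Delta^{it}\Omega=\Omega,
\]
and $\M\Omega\subset D(\Delta^{1/2})$, $\M'\Omega\subset D(\Delta^{-1/2})$. By
Borchers' theorem \cite{Bor92} (see \cite{Flo98} for a short proof),
\begin{equation}\label{borchers}
JU(a)J=U(ja),\qquad \Delta^{it}U(a)\Delta^{-it}=U(\Lambda_ta),
\end{equation}
where $j$ changes the signs of $x_0$ and $x_1$, and $\Lambda_t$ is the boost
of rapidity $-2\pi t$ in the $0$-$1$ plane.

The following lemma and theorem are Lemma 2.1 and Theorem 2.2 of \cite{Kuc01}.

\begin{lemma}\label{affine}
Let $K$ be unitary or antiunitary, with $KU(a)K^*=U(\kappa a)$ for a linear
bijection $\kappa$ that permutes the double cones. Suppose that each double
cone $O$ admits open sets $M_O$, $N_O$ with $K\A(O)K^*=\A(M_O)$ and
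$K^*\A(O)K=\A(N_O)$. Then there is exactly one $\xi\in\R^{1+s}$ such that
$K\A(O)K^*=\A(\kappa O+\xi)$ for all double cones $O$.
\end{lemma}

\begin{theorem}[First Uniqueness Theorem]\label{first}
Assume (A)--(D), and let $O$ range over the double cones.

(i) If each $J\A(O)J$ is the algebra of some open set, then $J\A(O)J=\A(jO)$
for all $O$.

(ii) If each $\sigma_t(\A(O))$, $t\in\R$, is the algebra of some open set,
then $\sigma_t(\A(O))=\A(\Lambda_tO)$ for all $O$ and $t$.
\end{theorem}

Part (ii) follows from a general restriction on the motion of localization
regions. Let $\Sa$ be a set of self-adjoint operators with
$\sigma_t(\Sa)\subset\Aloc$ for all $t$. We say that nonempty compact sets
$C_t$, $t\in\R$, \emph{track} $\Sa$ if, for all $t$ and all wedges $X$,
\[
\sigma_t(\Sa)\subset\A(X')'\iff C_t\subset\ol X .
\]

\begin{lemma}\label{monotone}
Assume (A)--(D). Let $(C_t)$ track $\Sa$, and suppose that
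$h_t(n):=\max_{x\in C_t}n\cdot x$ is upper semicontinuous in $t$ for each
lightlike $n$. If $\Sa\subset\M$, then $t\mapsto h_t(n)$ is nonincreasing for
future directed $n$ and nondecreasing for past directed $n$. If
$\Sa\subset\M'$, the two conclusions are interchanged.
\end{lemma}

The second uniqueness theorem is formulated in terms of the localization
region of a single observable $A\in\Aloc$,
\[
L(A):=\bigcap\{\ol X:\ X\text{ a wedge},\ A\in\A(X')'\}.
\]
This set is compact and convex, satisfies $L(\alpha_aA)=L(A)+a$, and lies in
$\ol O$ if $A$ belongs to the algebra of a double cone $O$. Two further
assumptions are made:
\begin{quote}
{\bf (E)} $\A(X')'=\A(X)''$ for all wedges $X$.

{\bf (F)} $\A(X)''\subset\bigl(\bigcup_{a\in X}\A(O+a)\bigr)''$ for all wedges
$X$ and double cones $O$ with $X\subset X+O$.
\end{quote}
Like \cite{Kuc01}, we take the basic properties of $L$ from \cite{Kuc00}:
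\begin{quote}
{\bf (L)} \emph{Under (A)--(F), $L(A)$ is nonempty for $A\in\Aloc\setminus\C1$,
and $A,B\in\Aloc$ commute if $L(A)$ and $L(B)$ are spacelike separated.}
\end{quote}
This statement makes no reference to modular objects, and it is not used for
Theorem~\ref{first}. Write $A_t:=\sigma_t(A)$. One calls $t\mapsto L(A_t)$
\emph{continuous} if, whenever $t_\nu\to t$, the set $L(A_t)$ is the set of
all accumulation points of sequences $x_\nu\in L(A_{t_\nu})$. The next result
is Theorem 2.5 of \cite{Kuc01}.

\begin{theorem}[Second Uniqueness Theorem]\label{second}
Assume (A)--(F). If $\sigma_t(\Aloc)=\Aloc$ for all $t$, and if
$t\mapsto L(A_t)$ is continuous for all $A\in\Aloc$, then
$L(A_t)=\Lambda_tL(A)$ for all $A\in\Aloc$ and $t\in\R$.
\end{theorem}

\section{Proofs}\label{proofs}

We first show that regions can be recovered from their algebras. The statement
is known \cite{Lan69,Kuc97,Kuc00}, but it admits an elementary proof.

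\begin{lemma}\label{regions}
Let $G$ be open, $X$ a wedge and $O$ a double cone. Then

(i) $\A(G)\subset\A(X')'$ if and only if $G\subset X$;

(ii) $\A(G)\subset\A(O)$ if and only if $G\subset O$.
\end{lemma}

\begin{proof}
The ``if'' parts are locality and isotony. We begin the converse with an
observation.
\begin{quote}
$(*)$ Let $e$ be timelike or lightlike, and let $G_1,G_2$ be nonempty open
sets. If $\A(G_1)$ commutes with $\A(G_2+re)$ for all $r\in\R$, then $U(re)=1$
for all $r$.
\end{quote}
Indeed, for $A\in\A(G_1)$ and $B\in\A(G_2)$ we have
\[
\langle\Omega,AU(re)B\Omega\rangle=\langle\Omega,BU(-re)A\Omega\rangle .
\]
By (B), the two sides are continuous boundary values of bounded holomorphic
functions on opposite half-planes. Together these form a bounded entire
function, which is constant. Now $(*)$ follows from (D).

For (i), choose the frame so that $X=W=\{u>0,\ v>0\}$, where $u=x_1+x_0$ and
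$v=x_1-x_0$, and put $y=(x_2,\dots,x_s)$. Two points are spacelike separated
if and only if
\begin{equation}\label{spacelike}
(u-u')(v-v')+|y-y'|^2>0 .
\end{equation}
Suppose that $\A(G)\subset\A(W')'$ but $G\not\subset W$. As $G$ is open, $u$
or $v$ is negative somewhere on $G$. The two cases are symmetric, so assume
that $v$ is. Choose $\delta>0$ and nonempty bounded open sets $G_1\subset G$
and $G_2$ with $v<-\delta$ on $G_1$ and $-\delta<v<0$ on $G_2$. Translation by
the lightlike vector $e=e_1+e_0$ increases $u$ and fixes $v$ and $y$. Hence
there is an $r_0$ with
\[
G_2+re\subset W'\qquad\text{for }r\leq r_0 .
\]
For $r\geq r_0$, take the unprimed point of (\ref{spacelike}) in $G_2+re$ and
the primed point in $G_1$. Then $v-v'$ is positive and bounded, and $u-u'$ is
bounded below, so their product is bounded below, uniformly in $r\geq r_0$.
Shifting $G_2$ far in the direction $e_2$ affects neither this bound nor
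$r_0$, and it makes $G_2+re$ spacelike to $G_1$ for all $r\geq r_0$. Thus
$\A(G_1)$ commutes with $\A(G_2+re)$ for every real $r$, and $U(re)=1$ by
$(*)$.

The spectrum of $P$ therefore lies in
$\{p\in\ol{V_+}:p\cdot e=0\}\subset\R e$, so $U(re_2)=1$ for all $r$. Any two
bounded sets can be made spacelike by a translation along $e_2$, so all local
observables commute. Now $(*)$ applies to every timelike vector, and $U$ is
trivial. This contradicts (C), since $\dim\Hil>1$.

For (ii), part (i) shows that $G$ lies in every wedge containing $O$. Hence
$G\subset\ol O$, and $G\subset O$ because $G$ is open.
\end{proof}

\subsection*{Proof of Lemma \ref{affine}}

Write $\beta:=\Ad K$, so that $\A(M_O+\kappa a)=\beta(\A(O+a))$. No $M_O$ is
empty, since otherwise $\A(O+a)=\A(O)$ for all $a$, contrary to
Lemma~\ref{regions}. Likewise, no $N_O$ is empty.

If $O$ and $R$ are double cones with $O+a\subset N_R$, then
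$\A(M_O+\kappa a)\subset\beta(\A(N_R))=\A(R)$, and Lemma~\ref{regions} gives
$M_O+\kappa a\subset R$. Choose a point $m_\nu\in M_O$ for $O=O_{1/\nu}$,
$\nu=1,2,\dots$. It follows that, for every $R$ and every $a\in N_R$,
\[
m_\nu+\kappa a\in R\qquad\text{for all large }\nu .
\]
So $(m_\nu)$ is bounded, and any accumulation point $\xi$ satisfies
$\xi+\kappa N_R\subset\ol R$ for all $R$. For $R=\kappa O+\xi$ this says
$N_R\subset\ol O$, and hence $N_R\subset O$. Consequently
\[
\A(\kappa O+\xi)=\beta(\A(N_R))\subset\beta(\A(O))\qquad\text{for all }O .
\]
The same argument for $K^*$ provides an $\eta$ with
$\A(\kappa^{-1}R+\eta)\subset\beta^{-1}(\A(R))$ for all $R$. Combining the two
inclusions,
\[
\A(O+\kappa^{-1}\xi+\eta)\subset\beta^{-1}(\A(\kappa O+\xi))\subset\A(O).
\]
By Lemma~\ref{regions}, $\kappa^{-1}\xi+\eta=0$, so both inclusions are
equalities. The same lemma shows that $\xi$ is unique.\done

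\subsection*{Proof of Theorem \ref{first} (i)}

Let $(K,\kappa)$ be $(J,j)$ under the hypothesis of (i), or
$(\Delta^{it},\Lambda_t)$ under that of (ii). By (\ref{borchers}),
Lemma~\ref{affine} applies and yields a vector $\xi$. We claim that
\begin{equation}\label{edge}
\xi_0=\xi_1=0 .
\end{equation}
Let $X$ be $W$ or $W'$, and let $O$ be a double cone with $\kappa O\subset X$.
Tomita-Takesaki theory places $K\A(O)K^*$ in $\M$ if $X=W$, and in $\M'$ if
$X=W'$. In both cases $\A(\kappa O+\xi)\subset\A(X')'$, so
$\kappa O+\xi\subset X$. Thus $W+\xi\subset W$ and $W'+\xi\subset W'$, which
is (\ref{edge}).

For $K=J$ we now have $j\xi=\xi$, and $J^2=1$ gives $\A(O)=\A(O+2\xi)$. Hence
$\xi=0$.\done

\bigskip\noindent
The remaining proofs depend on the following lemma. Put
\[
T:=\{(z,w)\in\C^2:\ 0\leq\im z\leq\tfrac12,\ \im w\geq0\}.
\]

\begin{lemma}\label{disc}
Let $\F$ be a family of functions continuous on $T$ and holomorphic in its
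interior. Let $h:[a,b]\to\R$ be upper semicontinuous, and suppose that for
$t\in[a,b]$ and $r\in\R$,
\begin{equation}\label{real}
r\geq h(t)\iff f(t,r)\in\R\ \text{ for all }f\in\F .
\end{equation}
Then $h(t)\leq h(a)$ for $a<t<b$.
\end{lemma}

\begin{proof}
Suppose not. For small $\eps>0$, the function $h(t)-\eps/(b-t)$ then exceeds
its value at $a$ somewhere in $(a,b)$. It is upper semicontinuous and tends to
$-\infty$ at $b$, so it attains its maximum $c$ at a point of $(a,b)$. We may
take this point to be $0$. The function $g(z):=c+\eps/(b-z)$ satisfies
$g\geq h$ on $[a,b)$ and $g(0)=h(0)$.

Fix $0<\rho<\frac12$ with $[-\rho,\rho]\subset(a,b)$, and let
$D:=\{|z|\leq\rho,\ \im z\geq0\}$. Since $\im g(z)=\eps\im z/|b-z|^2$, there
is a $\delta>0$ with $\im g(z)\geq2\rho\delta\im z$ on $D$. For complex $\mu$
with $|\mu|<\delta$, put
\[
g_\mu(z):=g(z)+\mu(\rho^2-z^2).
\]
For $z\in D$ we have
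\begin{equation}\label{inside}
\im g_\mu(z)\geq2\rho(\delta-|\mu|)\im z
\qquad\text{if $\mu$ is real or $|z|=\rho$.}
\end{equation}
In the first case this follows from $|\im z^2|\leq2\rho\im z$, and in the
second from $\rho^2-z^2=-2iz\im z$.

Let $f\in\F$. By the second case of (\ref{inside}),
\[
\Phi(\mu):=\frac1\pi\int_0^\pi
f\bigl(\rho e^{i\theta},g_\mu(\rho e^{i\theta})\bigr)\,d\theta
\]
is holomorphic on the whole disc $|\mu|<\delta$. By the first case, for
$0\leq\mu<\delta$ the function $z\mapsto f(z,g_\mu(z))$ is continuous on $D$
and holomorphic inside. It is real on $[-\rho,\rho]$, because
$g_\mu\geq g\geq h$ there. Schwarz reflection and the mean value property give
\begin{equation}\label{mean}
f\bigl(0,h(0)+\rho^2\mu\bigr)
=\tfrac12\Bigl(\Phi(\mu)+\ol{\Phi(\bar\mu)}\Bigr)
\qquad\text{for }0\leq\mu<\delta .
\end{equation}
Both sides are continuous on $\{|\mu|<\delta,\ \im\mu\geq0\}$ and holomorphic
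inside; for the left side, note that $f(0,\cdot)$ is the locally uniform limit
of $f(i\tau,\cdot)$ as $\tau\downarrow0$. They agree on a boundary interval,
so by reflection they agree everywhere. In particular (\ref{mean}) holds for
$\mu=-\delta/2$, where its right side is real. As $\rho$ and $\delta$ do not
depend on $f$, this contradicts (\ref{real}) at $t=0$,
$r=h(0)-\rho^2\delta/2$.
\end{proof}

\subsection*{Proof of Lemma \ref{monotone}}

Fix a lightlike $n$ and an interval $[a,b]$. Choose a lightlike $\ell$ with
$n\cdot\ell=-1$; its time orientation is opposite to that of $n$. Let $d$ be
an upper bound for $h_t(\ell)$ on $[a,b]$, and let
$X:=\{n\cdot x<0,\ \ell\cdot x<d\}$. For $t\in[a,b]$, the tracking property
gives
\[
r\geq h_t(n)\iff C_t+r\ell\subset\ol X
\iff\alpha_{r\ell}\sigma_t(\Sa)\subset\A(X')' .
\]

The last condition can be tested in the vacuum, by a standard argument (cf.\
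\cite{Kuc00}). Suppose that $Z\in\Aloc$ satisfies
$\langle\Omega,[B,Z]\Omega\rangle=0$ for all $B\in\A(X')$. Take a double cone
$Q\subset X'$ so distant that $\A(Q)$ commutes with $Z$. For
$B_1,B_2\in\A(Q)$,
\[
\langle B_1^*\Omega,[B,Z]B_2\Omega\rangle
=\langle\Omega,[B_1BB_2,Z]\Omega\rangle=0 ,
\]
so $Z\in\A(X')'$ by (D). For self-adjoint $B$ and $Z$ we have
$\langle\Omega,[B,Z]\Omega\rangle=2i\im\langle B\Omega,Z\Omega\rangle$.
Therefore $r\geq h_t(n)$ if and only if all the numbers
\[
f(t,r):=\langle B\Omega,\,U(r\ell)\Delta^{it}A\Omega\rangle,
\qquad A\in\Sa,\quad B=B^*\in\A(X'),
\]
are real.

By the spectral theorem, $\Delta^{iz}A\Omega$ is continuous on a closed strip
and holomorphic inside. The strip is $0\leq\im z\leq\frac12$ if $A\in\M'$, and
$-\frac12\leq\im z\leq0$ if $A\in\M$. Similarly, $U(w\ell)$ is a strongly
continuous family of contractions, holomorphic inside, on the closed upper
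half-plane if $n$ is past directed, and on the lower one if $n$ is future
directed. So in each case the function listed below is continuous on $T$ and
holomorphic in its interior:
\[
\begin{array}{c|cc}
 & n\text{ future directed} & n\text{ past directed}\\ \hline
\rule{0pt}{3ex}\Sa\subset\M & \ol{f(\bar z,\bar w)} & f(-z,w)\\
\rule{0pt}{3ex}\Sa\subset\M' & \ol{f(-\bar z,\bar w)} & f(z,w)
\end{array}
\]
In the diagonal cases Lemma~\ref{disc} applies to $t\mapsto h_t(n)$ on
$[a,b]$, and in the other two to $t\mapsto h_{-t}(n)$ on $[-b,-a]$. Since the
interval was arbitrary, the assertion follows.\done

\subsection*{Proof of Theorem \ref{first} (ii)}

By Lemma~\ref{affine} and (\ref{edge}),
\[
\sigma_t(\A(O))=\A(\Lambda_tO+\xi(t)),\qquad
\xi_0(t)=\xi_1(t)=0,\qquad\xi(0)=0 .
\]
The function $\xi$ is continuous. Otherwise there are $k\geq2$, $\delta>0$, a
sequence $t_\nu\to t$ and a fixed sign such that
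$\pm(\xi_k(t_\nu)-\xi_k(t))\geq2\delta$. For small $\rho$, the wedge
\[
X:=\{x:\ \pm(x_k-\xi_k(t))-\delta>|x_0|\}
\]
contains all the sets $\Lambda_{t_\nu}O_\rho+\xi(t_\nu)$. Since $\A(X')'$ is
strongly closed, it contains $\sigma_t(\A(O_\rho))$. Lemma~\ref{regions} then
gives $\xi(t)\in X$, which is false.

Now let $O\subset W$ be a double cone. By Lemma~\ref{regions}, the sets
$C_t=\Lambda_t\ol O+\xi(t)$ track the self-adjoint part of $\A(O)\subset\M$.
By Lemma~\ref{monotone},
\[
t\mapsto n\cdot\xi(t)+\max_{x\in\ol O}\,n\cdot\Lambda_tx
\]
is nonincreasing for each future directed lightlike $n$. Replacing $O$ by
$\lambda O$ and letting $\lambda\downarrow0$, we find that $n\cdot\xi(t)$ is
nonincreasing. For $n=e_0\pm e_k$ this says that both $\xi_k$ and $-\xi_k$ are
nonincreasing. Hence $\xi(t)=\xi(0)=0$.\done

\subsection*{Proof of Theorem \ref{second}}

For $A\in\Aloc$ and a wedge $X$ we have
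\begin{equation}\label{Ltracks}
A\in\A(X')'\iff L(A)\subset\ol X .
\end{equation}
One implication is the definition of $L$. For the other, let $B$ be localized
in a bounded open subset of $X'$, and let $b$ be inward for $X'$. Then
$L(\alpha_bB)\subset X'$, so $A$ commutes with $\alpha_bB$ by (L). Now let
$b\to0$.

Let $A\in\A(O_\rho)$ be self-adjoint and not a scalar, and put
$h_t(n):=\max_{x\in L(A_t)}n\cdot x$. This is upper semicontinuous in $t$ (see
the Appendix). The operators $\alpha_{\rho e_1}A\in\M$ and
$\alpha_{-\rho e_1}A\in\M'$ are tracked by the sets
$L(A_t)\pm\rho\Lambda_te_1$, by (\ref{borchers}) and (\ref{Ltracks}).
According to Lemma~\ref{monotone}, the two functions
$h_t(n)\pm\rho\,n\cdot\Lambda_te_1$ are monotone in opposite senses. The
product of their increments between $0$ and $t$ is thus at most zero, that is,
\[
|h_t(n)-h_0(n)|\leq\rho\,|n\cdot(\Lambda_te_1-e_1)| .
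\]
Take $n=\pm e_0\pm e_k$, $1\leq k\leq s$, for which $h_0(n)\leq\rho$. We
obtain, in the Euclidean norm,
\begin{equation}\label{small}
L(A_t)\subset\{|x|\leq c_t\rho\},
\end{equation}
with $c_t$ independent of $A$ and $\rho$.

As in \cite{Kuc01}, wedge additivity turns such an estimate into an exact
statement. Fix $t$, a wedge $X$ and an inward vector $b$ for $X$. If $\rho$ is
small enough, (\ref{small}) shows that
\[
L(\sigma_t\alpha_{a+b}A)=\Lambda_t(a+b)+L(A_t)\subset\Lambda_tX
\]
for all $a\in X$ and all $A$ as above. By (\ref{Ltracks}), (E) and (F), it
follows that $\sigma_t\alpha_b(\A(X)'')\subset\A(\Lambda_tX)''$. Let $b\to0$,
and then apply the result to $-t$ and $\Lambda_tX$ as well. This gives
\[
\sigma_t(\A(X)'')=\A(\Lambda_tX)''\qquad\text{for all wedges }X .
\]
By (E) and the definition of $L$, we conclude that $L(A_t)=\Lambda_tL(A)$ for
every $A\in\Aloc$.\done

\section{Conclusion}

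The two uniqueness theorems have a common source. The modular flow is causal
in one direction on $W$ and in the opposite direction on $W'$, so near the
common edge it can neither move nor spread an observable. Lemma~\ref{disc}
derives this causality from the analyticity provided by the modular operator
and the spectrum condition.

In the proof of the first theorem, the assumption $s\geq2$ is essential only
for Lemma~\ref{regions}, where the direction $e_2$ is used. Lorentz
covariance, duality and wedge additivity play no part there. The proof of the
second theorem relies in addition on the known properties (L) of localization
regions, and it uses the continuity hypothesis only through the upper
semicontinuity of $h_t(n)$. We have not decided whether that hypothesis can be
omitted.

\section*{Appendix. Upper Semicontinuity of $h_t(n)$}

For completeness we give the convexity argument, taken from the appendix of
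\cite{Kuc01}, that was used in the proof of Theorem~\ref{second}. Suppose that
$t\mapsto L(A_t)$ is continuous, but that $h_t(n)$ is not upper semicontinuous
at $t$. Then there are $t_\nu\to t$ and $x_\nu\in L(A_{t_\nu})$ whose distance
from $L(A_t)$ is at least some $\delta>0$. Pick $y\in L(A_t)$. By continuity,
after passing to a subsequence, there are $y_\nu\in L(A_{t_\nu})$ with
$y_\nu\to y$. For large $\nu$, the segment from $y_\nu$ to $x_\nu$, which lies
in $L(A_{t_\nu})$, contains a point at distance exactly $\delta$ from the
compact set $L(A_t)$. These points have an accumulation point outside
$L(A_t)$, contrary to continuity.

\end{document}
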